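# Characteristic Formulae and Decidability for Asynchronous Session Subtyping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous session subtyping lets a program send messages earlier than its specification prescribes. The relation is undecidable, and the fragments known to be decidable either bound the buffers or forbid one of the two kinds of choice. We prove that it is decidable as soon as *one* of the two types is *quiet*: in its pipelined loops, the replies distinguish only subexponentially many sequences of requests. The other type is arbitrary and buffers are unbounded. The proof gives each quiet type a characteristic formula in a $\mu$-calculus with counting modalities, by way of a new structure theorem for deterministic two-tape automata. We also determine exactly which types have a characteristic formula in the plain $\mu$-calculus. Finally, for request-driven types, quietness is the exact boundary: subtyping against a fixed such type is either in polynomial time or undecidable.

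## 1 Introduction

**Motivations.** Session types [14] describe the order in which a program sends and receives messages, and subtyping [11] says when one program may replace another. For synchronous communication, Lange and Yoshida [18] translate a type into a $\mu$-calculus formula that holds exactly of its subtypes, so that a model checker decides subtyping in quadratic time. They name *asynchronous* subtyping as a next target for the method.

The asynchronous relation [20, 9] is the one that matters when messages are buffered, since it allows a subtype to move outputs ahead of inputs. It turned out to be undecidable [5, 19]. Later work gave complete algorithms for fragments that bound the buffers or remove one kind of choice [5, 6, 19], and sound algorithms that may answer "unknown" [4, 10, 2]. This leaves open which feature of a protocol makes the problem hard, and how far characteristic formulae can go.

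We show that undecidability requires information to flow from requests to replies, at a positive rate, in both types. If this flow is absent from either type, counting is enough to decide subtyping.

**Example.** Consider three clients:

$$
\begin{aligned}
U_1&=\mathtt{rec}\,\mathbf x.\ !\mathit{request}.\{?\mathit{ok}.\mathtt{end}\ \&\ ?\mathit{ko}.\mathbf x\}\\
U_2&=\mathtt{rec}\,\mathbf x.\ \{!\mathit{nd}.\{?\mathit{ok}.\mathbf x\ \&\ ?\mathit{ko}.\mathbf x\}\ \oplus\ !\mathit{pr}.\{?\mathit{ok}.\mathbf x\ \&\ ?\mathit{ko}.\mathbf x\}\}\\
U_3&=\mathtt{rec}\,\mathbf x.\ \{!\mathit{get}.?\mathit{val}.\mathbf x\ \oplus\ !\mathit{put}.?\mathit{ack}.\mathbf x\}
\end{aligned}
$$

A subtype of $U_1$, taken from [18], cannot send a request early, because the pending reply may end the session. A plain $\mu$-calculus formula describes these subtypes.

Type $U_2$ is the hospital client of [4]. Its subtypes may run arbitrarily far ahead, as $\mathtt{rec}\,\mathbf x.\,!\mathit{nd}.\{?\mathit{ok}.\mathbf x\ \&\ ?\mathit{ko}.!\mathit{pr}.\mathbf x\}$ does. It has both kinds of choice, so it lies outside the known fragments with unbounded buffers. Its replies, however, say nothing about which requests were sent. We show that its subtypes have no $\mu$-calculus description, but are recognisable in polynomial time.

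The replies of $U_3$ repeat its requests. A subtype can therefore use the buffers as a memory, and the set of subtypes is undecidable.

**Contribution & synopsis.** In § 2 we recall asynchronous subtyping. In § 3 we characterise, effectively, the types whose subtypes are definable in the $\mu$-calculus. In § 4 we define quiet types and prove our main result: subtyping is decidable whenever the supertype, or the dual of the subtype, is quiet. This includes the single-choice fragments of [5, 6, 19]. In § 5 we prove a dichotomy for request-driven types. We discuss related work in § 6. The longer proofs are given in full in Appendix A.

## 2 Session types and asynchronous subtyping

### 2.1 Session types

Fix a finite alphabet $\mathbb A$ of labels. The *actions* are the outputs $!a$ and the inputs $?a$, for $a\in\mathbb A$. Types are given by

$$T::=\mathtt{end}\ \mid\ \textstyle\bigoplus_{i\in I}!a_i.T_i\ \mid\ \&_{i\in I}\,?a_i.T_i\ \mid\ \mathtt{rec}\,\mathbf x.T\ \mid\ \mathbf x$$

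with $I$ finite and non-empty and the $a_i$ distinct. We consider closed contractive types and identify each with the tree it unfolds to. The finitely many subtrees of a type are its *states*. A state is *sending* (an internal choice), *receiving* (an external choice), or $\mathtt{end}$.

A *path* of $T$ is a sequence $\pi$ of actions that can be followed from the root, and $T_\pi$ is the state it reaches. We write $\mathrm{out}(\pi)$ and $\mathrm{in}(\pi)$ for the words of labels sent and received. The dual $\overline T$ exchanges outputs with inputs and $\oplus$ with $\&$.

### 2.2 Asynchronous subtyping

An *input tree* over $U$ is a finite term $Y::=X\mid \&_{i\in I}\,?b_i.Y_i$, where the leaves $X$ are states of $U$. It records the inputs that a subtype has postponed. Its height is $\mathrm{ht}(Y)$, with $\mathrm{ht}(X)=0$. Each input tree denotes a type.

**Definition 1 (Residuals).** The partial operations $Y/a$ (anticipate $!a$) and $Y\backslash b$ (consume $?b$) are defined inductively:

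- if $Y$ is the state $\bigoplus_i !a_i.X_i$, then $Y/a_i=X_i$;
- if $Y$ is an external choice $\&_i\,?b_i.Y_i$ (a state or an inner node), then $Y\backslash b_i=Y_i$, and $Y/a=\&_i\,?b_i.(Y_i/a)$ provided every $Y_i/a$ is defined.

Both extend to words. We write $Y\cdot\pi$ for the result of applying $/a$ for each $!a$ and $\backslash b$ for each $?b$ of $\pi$, in order. The *residuals* of $U$ are the input trees $X/w$, with $X$ a state of $U$ and $w\in\mathbb A^*$.

Residuals are closed under both operations (Appendix A.1). If $U$ has $K$ states, then $\mathrm{ht}(Y)\le \mathrm{ht}(Y/a)<\mathrm{ht}(Y)+K$.

**Definition 2 (Asynchronous subtyping [4, Def. 2.6]).** $\le$ is the largest relation such that $T\le Y$ implies:

1. if $T=\mathtt{end}$, then $Y=\mathtt{end}$;
2. if $T$ is receiving, then $Y$ is an external choice, and whenever $Y\backslash b$ is defined, $T$ has the path $?b$ and $T_{?b}\le Y\backslash b$;
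3. if $T$ is sending, then for each output $!a$ of $T$, $Y/a$ is defined and $T_{!a}\le Y/a$; moreover, if $Y$ is an external choice, $T$ has no infinite path of outputs.

The relation depends only on the type that $Y$ denotes, and it is reflexive. The next lemma says that the interleaving of inputs with outputs can be forgotten.

**Lemma 1 (Reordering).** *Let $Y$ be a residual with $Y\cdot\rho$ defined.*

1. *If $\pi$ has the same outputs and the same inputs as $\rho$, and $Y\cdot\pi$ is defined, then $Y\cdot\pi=Y\cdot\rho$.*
2. *If $T\le Y$ and $\pi$ is a path of $T$ whose outputs and inputs are prefixes of those of $\rho$, then $Y\cdot\pi$ is defined and $T_\pi\le Y\cdot\pi$.*

*Proof.* See Appendix A.1. ∎

## 3 Characteristic formulae in the modal $\mu$-calculus

### 3.1 Modal $\mu$-calculus

We use the modal $\mu$-calculus [17], with modalities $[\alpha]$ and $\langle\alpha\rangle$ for actions $\alpha$, interpreted on the states of a type. The greatest solution of a finite system of equations can be written as a single formula. A formula $\phi$ is *characteristic* for $U$ if, for all types $T$, we have $T\le U\iff T\models\phi$.

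The *signature* of $Y$ is the pair $(J,O)$, where $J=\{b\mid Y\backslash b\text{ defined}\}$ and $O=\{a\mid Y/a\text{ defined}\}$. Let $\mathit{snd}_O=\bigvee_{a\in O}\langle !a\rangle\top\wedge\bigwedge_{a\notin O}[!a]\bot$ and

$$
\mathit{ok}_{(J,O)}=\begin{cases}
\bigwedge_\alpha[\alpha]\bot & J=O=\emptyset\\
\mathit{snd}_O & J=\emptyset\ne O\\
\big(\bigwedge_{b\in J}\langle ?b\rangle\top\big)\vee\big(\mathit{snd}_O\wedge\mu\mathbf y.\bigwedge_a[!a]\mathbf y\big) & J\ne\emptyset .
\end{cases}
$$

We write $\mathit{ok}(Y)$ for this formula at the signature of $Y$.

**Lemma 2.** *$T\le Y$ iff $T_\pi\models \mathit{ok}(Y\cdot\pi)$ for every path $\pi$ of $T$ such that $Y\cdot\pi$ is defined.*

*Proof.* The formula $\mathit{ok}(Y)$ expresses the clauses of Definition 2 without their recursive requirements. If $T\le Y$, then $T_\pi\le Y\cdot\pi$ by induction on $\pi$. Conversely, under the stated condition the pairs $(T_\pi,Y\cdot\pi)$ form a relation satisfying the clauses. ∎

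### 3.2 Characteristic formulae

**Theorem 1.** *A type has a characteristic formula in the modal $\mu$-calculus iff it has finitely many residuals. This property is decidable.*

*Proof.* If there are finitely many residuals, take the greatest solution of the equations $\mathbf x_Y=\mathit{ok}(Y)\wedge\bigwedge_\alpha[\alpha]\mathbf x_{Y\cdot\alpha}$, where $\alpha$ ranges over the actions with $Y\cdot\alpha$ defined. By Lemma 2, $\mathbf x_U$ is characteristic. For the rest, see Appendix A.2. ∎

Thus $U_1$ has such a formula, and $U_2$ and $U_3$ do not.

## 4 Characteristic formulae with counting

### 4.1 Separable relations

A *counting automaton* is a nondeterministic finite automaton, with $\varepsilon$-moves, whose transitions also carry vectors in $\mathbb N^d$. The value of a run is the sum of its vectors.

**Definition 3 (Separability).** A relation $R$ on words is *separable* if there are two counting automata such that $(w,v)\in R$ iff the first has an accepting run on $w$, and the second one on $v$, of the same value.

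Products of two regular languages are separable. Separable relations are closed under renaming of letters, under concatenation (use disjoint coordinates), and under finite union (add a coordinate naming the summand).

Let $\mathcal P$ be a finite deterministic automaton over actions in which no state has both inputs and outputs, and no cycle consists of inputs only. Call a state *sending* if it has no input. For states $p,q$, let

$$L_{pq}(w)=\{\mathrm{in}(\pi)\mid \pi\text{ is a path from }p\text{ to }q,\ \mathrm{out}(\pi)=w\}.$$

We say that $\mathcal P$ is *quiet* if, for all sending states $p,q$ in the same strongly connected component,

$$\#\{L_{pq}(w)\mid |w|\le n\}=2^{o(n)}.$$

**Theorem 2 (Separation).** *If $\mathcal P$ is quiet, then $\{(w,v)\mid v\in L_{pq}(w)\}$ is separable for all states $p,q$. There is an algorithm which, given any $\mathcal P$, either constructs counting automata for all these relations or correctly reports that $\mathcal P$ is not quiet.*

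*Proof.* See Appendix A.3. An induction reduces the problem to a case where all states can reach one another along a common word. There, subexponential growth forces the longest replies from different states to have almost equal lengths. It follows that a finite transducer can check whether two request words have the same replies, and that every request word is equivalent to one described by finitely many exponents. The two automata agree on these exponents. ∎

### 4.2 Quiet types

We do not apply Theorem 2 to $U$ itself. A dependency between inputs and outputs is harmless if it can only occur while the buffers are short, so we first make $U$ run ahead.

**Definition 4 (Pipelines and quiet types).** Let $U$ have $K$ states and let $N\ge1$. A residual is *shallow* if its height is below $N$, and *deep* otherwise. The *pipeline* $\mathcal P_N(U)$ has as states the residuals of height below $N+K$. Its transitions are $Y\xrightarrow{!a}Y/a$ for shallow $Y$, and $Y\xrightarrow{?b}Y\backslash b$ for deep $Y$. The type $U$ is *quiet* if $\mathcal P_N(U)$ is quiet for some $N$.

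The pipeline is computable, since anticipation never lowers the height. Its inputs do lower the height, so it is an automaton of the kind considered in § 4.1.

**Proposition 1.** *$U$ is quiet in each of the following cases:*

1. *it has finitely many residuals;*
2. *each of its internal choices has a single branch;*
3. *all its internal choices offer the same labels, and in each of them the continuation does not depend on the label.*

*Proof.* See Appendix A.4. ∎

The third case covers $U_2$. It also covers types whose replies steer the protocol, such as $\mathtt{rec}\,\mathbf x.\{!a.R\oplus\,!b.R\}$ with $R=\{?\mathit{ok}.\mathbf x\ \&\ ?\mathit{skip}.\{!a.\mathbf x\oplus\,!b.\mathbf x\}\}$.

### 4.3 Characteristic formulae

We extend the logic with a *counting modality* $[R]$ for each separable relation $R$:

$$T\models[R]\phi\iff T_\pi\models\phi\ \text{ for all paths }\pi\text{ of }T\text{ with }(\mathrm{out}(\pi),\mathrm{in}(\pi))\in R .$$

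**Proposition 2.** *Model checking this logic on session types is decidable, and in polynomial time for each fixed formula.*

*Proof.* Given two states of $T$, we can decide whether a path in $R$ joins them. Run both counting automata along the path, store their values in $2d$ counters, and compare the values at the end. Each counter reverses once. Emptiness of such machines is decidable, and in polynomial time when the numbers of counters and reversals are fixed [13]. Each $[R]$ is then an ordinary box over a computed relation on the states of $T$. ∎

Suppose that Theorem 2 has produced counting automata for $\mathcal P_N(U)$. For a shallow $Y$ and a set $P$ of residuals, let

$$R_Y(P)=\{(wu,v)\mid v\in L_{YZ}(w)\text{ and }Z/u\in P,\text{ for some state }Z\text{ of }\mathcal P_N(U)\}.$$

We use two kinds of sets $P$: a single shallow residual, and the set $P_\tau$ of residuals with signature $\tau$. In both cases $\{u\mid Z/u\in P\}$ is regular. In the first case, this is because heights never decrease. In the second, a finite automaton can maintain the root and the set of leaves of $Z/u$. Hence $R_Y(P)$ is separable.

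**Definition 5 (Characteristic formula).** $F_N(U)$ is the component $\mathbf x_U$ of the greatest solution of the following equations, one for each shallow $Y$:

$$\mathbf x_Y=\bigwedge_\tau\,[R_Y(P_\tau)]\,\mathit{ok}_\tau\ \wedge\ \bigwedge_{Y',\,b}\,[R_Y(\{Y'\})]\,[?b]\,\mathbf x_{Y'\backslash b}.$$

Here $Y'$ ranges over shallow residuals and $b$ over the labels with $Y'\backslash b$ defined.

The formula follows a path of the candidate subtype from one shallow input to the next. A counting modality covers the stretch in between, however long the buffers become.

**Theorem 3.** *For all $T$, we have $T\le U\iff T\models F_N(U)$.*

*Proof.* See Appendix A.4. ∎

Closure under duality is known [6]; we prove it for the present definition.

**Lemma 3.** *$T\le U$ iff $\overline U\le\overline T$.*

*Proof.* See Appendix A.5. ∎

**Theorem 4 (Main theorem).** *There is an algorithm that decides $T\le U$ whenever $U$ or $\overline T$ is quiet. For each fixed quiet $U$, the problem is in polynomial time in the size of $T$. For each fixed $T$ with $\overline T$ quiet, it is in polynomial time in the size of $U$.*

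*Proof.* Run the algorithm of Theorem 2 on $\mathcal P_N(U)$ and $\mathcal P_N(\overline T)$ for $N=1,2,\dots$, until it returns counting automata. Then check $T\models F_N(U)$ or $\overline U\models F_N(\overline T)$, as appropriate. Conclude by Theorem 3, Lemma 3 and Proposition 2. ∎

## 5 A dichotomy for request-driven types

In many service interfaces, the requests alone determine the control flow and the number of replies.

**Definition 6.** $U$ is *request-driven* if, whenever $X/a$ is defined for a state $X$, all its leaves are the same state and lie at the same depth. An *echo* of $U$ consists of a state $X$ and words $w_0,w_1$ such that $X/w_0$ and $X/w_1$ are different trees of the same height, all of whose leaves are $X$.

The types $U_1$, $U_2$ and $U_3$ are request-driven, as is every type whose external choices have one branch. Type $U_3$ has an echo, with $X=\ ?\mathit{val}.U_3$, $w_0=\mathit{get}\,\mathit{get}$ and $w_1=\mathit{put}\,\mathit{get}$.

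**Theorem 5.** *For a request-driven $U$, the following are equivalent:*

- *(a) $U$ has no echo;*
- *(b) $\mathcal P_1(U)$ is quiet;*
- *(c) $U$ is quiet;*
- *(d) the set $\{T\mid T\le U\}$ is decidable.*

*If they hold, this set is in polynomial time. Otherwise it is $\Pi^0_1$-complete. It is decidable which case applies.*

*Proof.* See Appendix A.6. ∎

## 6 Related work and conclusions

**Related work.** Characteristic formulae for finite-state processes go back to Steffen [22] and were brought to session types by Lange and Yoshida [18]. The equations in Theorem 1 extend their construction from states to residuals.

Asynchronous subtyping originates in [20], and we use the orphan-free relation of [9] as formulated in [4]. Undecidability is due to Bravetti, Carbone and Zavattaro [5] and to Lange and Yoshida [19]. The reduction in Theorem 5 adapts the queue-machine encoding of [5].

To our knowledge, the largest fragment with unbounded buffers previously known to be decidable is that of [6]. There, both types have single-branch internal choices, or both have single-branch external choices. That fragment, and the non-branching cases of [5, 19], follow from Proposition 1(2) and Theorem 4. The bounded-buffer results of [6, 19] are complementary to ours. The algorithms of [4, 10, 2] apply to arbitrary types but are incomplete. The fair [7] and multiparty [12] relations are not treated here.

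For FIFO machines, Pachl [21] relates decidability to regular descriptions of channel contents. Bollig, Finkel and Suresh [3] decide reachability when the words sent on the channels lie in bounded languages. Quiet types need not satisfy that restriction: $U_2$ sends and receives arbitrary words over two letters.

The automata of § 4.1 are deterministic two-tape automata. The case of *finitely* many sets $L_{pq}(w)$ corresponds to recognisable relations, studied in [8, 1], and Theorem 2 addresses the subexponential case. Counting automata are a form of Parikh automata [16]. Our proof borrows two classical ideas: the pigeonhole argument by which subexponential growth yields common right multiples in a semigroup, and the use of least representatives for rational equivalences, cf. [15].

**Conclusions.** Characteristic formulae extend to asynchronous subtyping. The plain $\mu$-calculus suffices exactly for the types with finitely many residuals, and counting modalities suffice for all quiet types. Asynchronous subtyping can therefore be undecidable only on pairs where neither the supertype nor the dual of the subtype is quiet.

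We have shown quietness to be necessary for decidability only among request-driven types. We give no decision procedure for quietness in general, which Theorem 4 does not need, and no bound on the size of $F_N(U)$. These questions, and the multiparty case, remain open.

## A Appendix: Proofs

### A.1 Reordering

We use three facts about residuals.

**(F1)** If $Y$ is an external choice and $Y/u$ is defined, then $Y/u$ is an external choice with the same labels, and $(Y/u)\backslash b=(Y\backslash b)/u$ for each of them. This is immediate from Definition 1.

**(F2)** Let $X/w$ be defined. Then $(X/w)\backslash b$ is defined iff $w=w_1w_2$ and $X$ has the path $!w_1\,?b$. In that case $(X/w)\backslash b=X'/w_2$, where $X'$ is the state this path reaches.

To see this, follow $w$ from $X$ through sending states. If a receiving state is met, apply (F1). Otherwise $X/w$ is a sending state or $\mathtt{end}$. In particular, residuals are closed under both operations.

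The *run* of $X$ on $(w,v)$ is the path that takes the next letter of $w$ at sending states and the next letter of $v$ at receiving states, for as long as possible. Induction on $\pi$, using (F2), gives the third fact.

**(F3)** If $X\cdot\pi$ is defined, then the run of $X$ on $(\mathrm{out}(\pi),\mathrm{in}(\pi))$ reads all of $\mathrm{in}(\pi)$, and $X\cdot\pi=X'/w'$. Here $X'$ is the state just after the last input of the run ($X$ if there is none), and $w'$ is the part of $\mathrm{out}(\pi)$ unread at that point.

*Proof of Lemma 1.* Write $Y=X/u$, so that $Y\cdot\pi=X\cdot(!u\,\pi)$. Item 1 follows from (F3).

For item 2 we use induction on $\pi$. An output is handled by clause 3 of Definition 2. Let $\pi=\pi_1\,?b$. By clause 2, $Y\cdot\pi_1$ is an external choice. So the run of $X$ on $(u\,\mathrm{out}(\pi_1),\mathrm{in}(\pi_1))$ reads all its inputs and stops at a receiving state. This run is a prefix of the run on $(u\,\mathrm{out}(\rho),\mathrm{in}(\rho))$. The latter reads all of $\mathrm{in}(\rho)$, so it leaves that state by $?b$. By (F2), $Y\cdot\pi$ is defined, and clause 2 gives $T_\pi\le Y\cdot\pi$. ∎

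### A.2 Definability in the $\mu$-calculus

For a state $X$ of $U$, unfold $U$ along a path to $X$ and replace that occurrence of $X$ by a hole. Call the result $C_X[\cdot]$. By Definition 2 and reflexivity,

$$C_X[S]\le U\iff S\le X.\tag{1}$$

*Proof of Theorem 1, continued.* Suppose that $\phi$ is characteristic and that there are infinitely many residuals. Their heights are then unbounded. The branches of $X/wa$ are the maximal input-only paths of the type $X/w$. Hence there are a state $X$ and an infinite set $W$ of words such that the longest input-only paths of the types $X/w$, for $w\in W$, have finite, positive and pairwise distinct lengths.

If $S$ is an external choice and $w\in W$, then (1) and clause 3 give

$$C_X[!w.S]\models\phi\iff S\le X/w .$$

No path leaves the hole. So, for fixed $w$, the left-hand side depends only on which formulae of the Fischer–Ladner closure of $\phi$ hold of $S$. There are finitely many functions from sets of such formulae to truth values, so two distinct $w,w'\in W$ induce the same one.

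Taking $S=X/w$ and then $S=X/w'$ gives $X/w\le X/w'$ and $X/w'\le X/w$. By clause 2, mutual subtypes have the same input-only paths. This contradicts the choice of $W$.

For decidability, consider pairs $(X,Q)$ with $Q$ a set of states and $X\in Q$. Draw an edge of weight $d$ to $(X',Q')$ if there is a label $a$ such that:

- $Z/a$ is defined for all $Z\in Q$, and $Q'$ is the set of all leaves of these trees;
- $X'$ is a leaf of $X/a$ at depth $d$.

The heights of residuals are unbounded iff some $(X,\{X\})$ reaches a cycle of positive weight. ∎

### A.3 Separation

A *system* consists of:

- a finite directed multigraph $G$;
- a finite set $Q_s$ for each vertex $s$;
- for each edge $e:s\to t$, a $Q_s\times Q_t$ matrix $M_e$ of finite sets of words, such that distinct occurrences of words in a row are prefix-incomparable.

Matrices are multiplied using union and concatenation, and $M_x$ is the product along a path $x$. Products again have prefix-incomparable rows.

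Write $x\approx y$ if the paths $x,y$ have the same source, target and matrix. The system is *small* if its paths of length at most $n$ fall into $2^{o(n)}$ classes. Its *relations* are the sets

$$\{(x,v)\mid x\text{ is a path from }s\text{ to }t,\ v\in M_x(p,q)\}.$$

A system is *trim* if every $Q_s$ is non-empty and no $M_e$ has an empty row or column. The same then holds of every $M_x$. It is *mixing* if it is trim, $G$ is strongly connected, and the matrix of some closed path has no empty entry.

**Lemma 4.** *The relations of a small mixing system are separable.*

*Proof.* View row $p$ of $M_x$ as a finite tree $\theta_x(p)$. Its nodes are the prefixes of the words in the row, and each $v\in M_x(p,q)$ is a leaf labelled $q$. The tree $\theta_{xy}(p)$ is obtained from $\theta_x(p)$ by replacing each leaf $q$ with $\theta_y(q)$. By trimness, every $q$ labels a leaf of some $\theta_x(p)$. Hence we can cancel on the left:

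$$xy\approx xy'\implies y\approx y'.\tag{2}$$

Let $h_p(x)$ be the height of $\theta_x(p)$. Put $h(x)=\max_p h_p(x)$ and $D=\max_e h(e)$. Then $h(x)\le h(xe)\le h(x)+D$.

*Step 1: heights are balanced.* Fix a path $r_{ts}$ from $t$ to $s$ for all vertices $s,t$. By trimness, every vertex $s$ has a closed path $z_s$ whose matrix has no empty entry. Put $C=2\max_s h(z_s)+\max_{s,t}h(r_{ts})$. We claim that

$$h_p(x)\ge h(x)-C\quad\text{for all }x\text{ and }p.\tag{3}$$

First let $x$ be closed at $s$, and write $z=z_s$. There are $2^m$ sequences of $m$ factors, each factor being $xz$ or $z$, and their products have length $O(m)$. By smallness, for large $m$ two different sequences have equivalent products. Cancelling their common initial factors by (2) gives closed paths $y,y'$ with $xzy\approx zy'$.

Every element of $Q_s$ labels a leaf of every $\theta_z(p)$. Therefore

$$h_p(x)+h(y)\le h_p(xzy)\le h_p(x)+h(z)+h(y),$$
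$$h(y')\le h_p(zy')\le h(z)+h(y').$$

The two middle terms are equal. So $h_p(x)$ is within $h(z)$ of $h(y')-h(y)$, a number that does not depend on $p$.

A general path from $s$ to $t$ is closed by appending $r_{ts}$, which raises each $h_p$ by at most $h(r_{ts})$. This proves (3). It follows that

$$h(x)+h(y)-C\le h(xy)\le h(x)+h(y).\tag{4}$$

*Step 2: a finite transducer recognises $\approx$.* Given paths $x',y'$ from the same vertex, superimpose $\theta_{x'}(p)$ and $\theta_{y'}(p)$ for each $p$. There is a *clash* if some node is internal in both trees with different sets of children. Otherwise, let $\Delta(x',y')$ be the set of pairs of subtrees found at the common nodes that are leaves in at least one of the two trees.

For continuations $x'',y''$ with the same target, $x'x''\approx y'y''$ holds iff there is no clash and every pair in $\Delta(x',y')$ becomes equal after substituting $\theta_{x''}$ on the left and $\theta_{y''}$ on the right. Moreover, $\Delta(x'e,y')$, or a clash, is obtained from $\Delta(x',y')$ by substituting $\theta_e$ on the left and superimposing again. The same holds for $\Delta(x',y'e)$.

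The transducer reads edges from either path, and stores the two current vertices and $\Delta$. It blocks on a clash, or if a tree in $\Delta$ is higher than $D+2C$. It accepts when the vertices agree and all pairs have the form $(q,q)$. Thus it accepts only equivalent paths.

Conversely, let $x\approx y$. Always extend an unfinished prefix whose height is at most that of the other prefix. This is possible because $h(x)=h(y)$, and it keeps $|h(x')-h(y')|\le D$. Write $x=x'x''$ and $y=y'y''$. By (4), $|h(x'')-h(y'')|\le D+C$.

Consider a pair in $\Delta(x',y')$ with a leaf $q$ on the left and a tree of height $d$ on the right. After substitution the two sides are equal, so (3) gives

$$h(x'')\ge h_q(x'')\ge d+h(y'')-C.$$

Hence $d\le D+2C$. The other orientation is symmetric, so the transducer does not block.

*Step 3: representatives.* There are finitely many classes of paths with $h\le C+D$. Choose one path in each and call it a *block*. A block is *short* if $h\le C$, and *long* otherwise. A *block word* is a sequence of long blocks followed by one short block, which together form a path.

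Every path is equivalent to a block word: repeatedly cut off the shortest prefix with $h>C$. By (4), a block word with $m$ long blocks has height at least $m$. So each class contains finitely many block words. Order the blocks linearly, and let $\mathcal N$ consist of the lexicographically least block word of each class.

No block word is a proper prefix of another. By (2), a block word is therefore outside $\mathcal N$ iff it has a suffix $br$ equivalent to a block word $b'r'$ with $b'<b$. By Step 2, and since transducers preserve regularity, this is a regular condition. So $\mathcal N$ is regular.

The words of $\mathcal N$ are pairwise inequivalent, so by smallness only $2^{o(m)}$ of them have length at most $m$. Hence no useful state of a deterministic automaton for $\mathcal N$ lies on two different simple cycles. Consequently [23], $\mathcal N$ is a finite union of languages

$$u_0\,y_1^*\,u_1\cdots y_d^*\,u_d .$$

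*Step 4: counting.* Fix $s,t,p,q$ and one of these languages. Both counting automata guess, edge by edge, a path $y=u_0y_1^{n_1}u_1\cdots y_d^{n_d}u_d$ from $s$ to $t$, and compute the value $(n_1,\dots,n_d)$.

The first automaton reads $x$ and checks $x\approx y$ with the transducer. The second reads $v$ and checks $v\in M_y(p,q)$, by choosing one entry of each successive matrix. Equal values mean that they guessed the same $y$, and then $v\in M_x(p,q)$. Every $x$ has a representative in $\mathcal N$, so the union over the finitely many languages is the required relation. ∎

**Lemma 5.** *The relations of every small system are separable.*

*Proof.* We use induction on the *width* $\max_s|Q_s|$. Width $0$ is vacuous. Fix a relation, given by $s,t,p,q$.

In each reduction below, paths of the new system project to paths of the old one, and their matrices are submatrices determined by the endpoints. So smallness is preserved and the width does not grow.

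*Reduction to a trim system.* Take as new vertices the triples $(r,F,B)$ with $F,B\subseteq Q_r$ and $F\cap B\neq\emptyset$, with index set $F\cap B$. An edge $e:r\to r'$ lifts to $(r,F,B)\to(r',F',B')$ when:

- $F'$ is the set of columns of $M_e$ having a non-empty entry in a row from $F$;
- $B$ is the set of rows of $M_e$ having a non-empty entry in a column from $B'$.

The lifted edge carries the restriction of $M_e$. The new system is trim. The matrix of a lifted path is the restriction of the original matrix, because every sequence of indices contributing to one of its entries stays within the sets $F\cap B$.

Every path $x$ with $M_x(p,q)\ne\emptyset$ lifts to a path from some $(s,\{p\},B)$ to some $(t,F,\{q\})$. So our relation is a finite union of renamed relations of the new system.

*Reduction to a strongly connected graph.* A path splits into a bounded number of single edges and paths inside strongly connected components. By closure under union and concatenation, we may assume that $G$ is strongly connected.

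*Refinement of the graph.* Let $s$ be the source of the relation under consideration. Let $\sigma(x)$ be the Boolean matrix recording which entries of $M_x$ are non-empty. The closed paths at $s$ yield a finite monoid $\Lambda$ of such matrices. Choose a closed path $z$ at $s$ with $\sigma(z)$ an idempotent in the minimal ideal of $\Lambda$. As in any finite monoid, $\sigma(z)\Lambda\sigma(z)$ is then a group with identity $\sigma(z)$.

Replace $G$ by the graph with vertices $(r,\sigma(zx))$, for $x$ a path from $s$ to $r$. An edge $e:r\to r'$ leads from this vertex to $(r',\sigma(zxe))$. Index sets and matrices are unchanged, and paths from $s$ lift uniquely to paths from $\tilde s=(s,\sigma(z))$.

The new graph is strongly connected. Indeed, if $xy$ is closed at $s$, then $\sigma((zxyz)^m)=\sigma(z)$ for some $m\geq1$. Also, $z$ is closed at $\tilde s$, and

$$\sigma(zx)=\sigma(z)\quad\text{for every path }x\text{ closed at }\tilde s.\tag{5}$$

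*Conclusion.* Let $\hat G$ be the graph of pairs $(r,i)$ with $i\in Q_r$. It has an edge $(r,i)\to(r',i')$ for each $e:r\to r'$ with $M_e(i,i')\neq\emptyset$.

Suppose that $\hat G$ is strongly connected. Given $i,j\in Q_{\tilde s}$, choose $i'$ with $M_z(i,i')\ne\emptyset$, and a closed path $x$ at $\tilde s$ with $M_x(i',j)\neq\emptyset$. By (5), $M_z(i,j)\ne\emptyset$. So the system is mixing, and Lemma 4 applies.

Otherwise, no strongly connected component of $\hat G$ contains the whole of any $Q_r$. If one did, trimness and strong connectivity of $G$ would force it to contain every pair. Restricting the index sets to one component thus gives a system of smaller width. Its path matrices are submatrices of the $M_x$, since a path of $\hat G$ with both ends in a component stays in it. By induction, its relations are separable.

A path of $\hat G$ splits into a bounded number of single edges and paths inside components. So our relation is a finite union of concatenations of separable relations. ∎

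*Proof of Theorem 2.* Take a strongly connected component of $\mathcal P$, and let $Q$ be its set of sending states. Form a system with one vertex, index set $Q$, and an edge for each label $a$, with $M_a(p,q)=L_{pq}(a)$.

The entries are finite because there are no input-only cycles. The rows are prefix-incomparable by determinism. We have $M_w(p,q)=L_{pq}(w)$, so the system is small if $\mathcal P$ is quiet, and Lemma 5 applies. Every path of $\mathcal P$ splits into a bounded number of single transitions and paths between sending states of one component. This proves separability.

All the constructions are effective. Smallness was used only to obtain (3) and the shape of $\mathcal N$, and both can be tested. For $\mathcal N$, inspect the cycles of its automaton. For (3), the vector $(h(ex)-h_p(ex))_p$ is determined by $e$ and the corresponding vector for $x$. A finite search thus either finds an entry above $C$ or proves (3). If a test fails, $\mathcal P$ is not quiet. If all tests succeed, the constructed automata are correct. ∎

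### A.4 Main results

*Proof of Proposition 1.* (1) Take $N$ above all heights. The pipeline has no inputs, so each $L_{YZ}(w)$ is $\emptyset$ or $\{\varepsilon\}$.

(2) Take $N=K2^K$. Each residual can anticipate at most one label. This label and the next set of leaves are determined by the current set of leaves. If $X/w$ is deep, then $|w|>2^K$, so a set of leaves repeats along $w$. Hence $X/w$ can anticipate all prefixes of a unique infinite word.

This property passes to $Y/a$ and, by (F1), to $Y\backslash b$ with the same word. So, in a component containing a deep state, at most $n+1$ words $w$ of length at most $n$ have $L_{YZ}(w)\neq\emptyset$. The other components contain no inputs.

(3) For $w$ over the common labels, $L_{YZ}(w)$ depends only on $|w|$. For other $w$ it is empty. ∎

**Lemma 6.** *Let $Y$ be a state of $\mathcal P_N(U)$. Suppose that $Y\cdot\pi$ is defined and that every input of $\pi$ is applied to a deep residual. Then $\mathrm{out}(\pi)=wu$, and there is a state $Z$ with $\mathrm{in}(\pi)\in L_{YZ}(w)$ and $Z/u=Y\cdot\pi$.*

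*Proof.* We use induction on the length of $\pi$. If $\pi$ has no input, take $Z=Y$ and $w=\varepsilon$.

Otherwise, if $Y$ is shallow, $\pi$ starts with an output. The pipeline can perform it, and we apply the induction hypothesis to the rest of $\pi$.

If $Y$ is deep, write $\pi=\ !u'\,?b\,\pi'$. By (F1), the pipeline can move to $Y\backslash b$, and $(Y\backslash b)/u'=(Y/u')\backslash b$. Apply the induction hypothesis to $Y\backslash b$ and $!u'\,\pi'$. ∎

*Proof of Theorem 3.* ($\Rightarrow$) We show that the sets $\{S\mid S\le Y\}$ form a post-fixed point of the equations. Let $S\le Y$, and let $\pi$ be a path of $S$ with $(\mathrm{out}(\pi),\mathrm{in}(\pi))\in R_Y(P)$.

By definition of $R_Y(P)$, there is a sequence $\rho$, namely a pipeline path followed by outputs, that has the same outputs and inputs as $\pi$ and satisfies $Y\cdot\rho\in P$. By Lemma 1, $S_\pi\le Y\cdot\rho$.

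If $P=P_\tau$, Lemma 2 gives $S_\pi\models\mathit{ok}_\tau$. If $P=\{Y'\}$, clause 2 shows that any $?b$-successor of $S_\pi$ is a subtype of $Y'\backslash b$, whenever the latter is defined.

($\Leftarrow$) Let $Y$ be shallow, let $S\models\mathbf x_Y$, and let $\pi$ be a path of $S$ with $Y\cdot\pi$ defined. We prove $S_\pi\models\mathit{ok}(Y\cdot\pi)$ by induction on the length of $\pi$. The theorem then follows from Lemma 2.

If every input of $\pi$ is applied to a deep residual, Lemma 6 gives $(\mathrm{out}(\pi),\mathrm{in}(\pi))\in R_Y(P_\tau)$, where $\tau$ is the signature of $Y\cdot\pi$. The first conjunct of the equation gives the claim.

Otherwise write $\pi=\pi_1\,?b\,\pi_2$, where $?b$ is the first input applied to a shallow residual, say $Y'=Y\cdot\pi_1$. Lemma 6 gives $(\mathrm{out}(\pi_1),\mathrm{in}(\pi_1))\in R_Y(\{Y'\})$. By the second conjunct, $S_{\pi_1?b}\models\mathbf x_{Y'\backslash b}$. Apply the induction hypothesis to $\pi_2$. ∎

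### A.5 Duality

*Proof of Lemma 3.* We first show:

$$\text{if }S\le Z\text{ and }Z\backslash u\text{ is defined, then }\overline S/u\text{ is defined.}\tag{6}$$

We use induction on $u$. Let $u=cu'$. As $Z$ is an external choice, all output-only paths of $S$ are finite. Each maximal one ends in some $S'\le Z'$ with $Z'\backslash u$ defined, by (F1). So $S'$ is receiving, and $S'_{?c}\le Z'\backslash c$. Thus $\overline S/c$ is defined, and the induction hypothesis applies to each of its leaves.

Now let $T\le U$, and let $\pi$ be a path of $\overline U$ with $\overline T\cdot\pi$ defined. By Lemma 2, it suffices to prove $\overline U_\pi\models\mathit{ok}(\overline T\cdot\pi)$. Let $\rho$ be the path of $U$ dual to $\pi$, and let $X=U_\rho$, so that $\overline U_\pi=\overline X$.

By (F3) for $\overline T$, there is a path $\kappa$ of $T$ such that, writing $S=T_\kappa$,

$$\mathrm{out}(\kappa)=\mathrm{out}(\rho),\qquad \mathrm{in}(\kappa)\,v=\mathrm{in}(\rho),\qquad \overline T\cdot\pi=\overline S/v .$$

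Extend $\kappa$ by inputs from $v$ for as long as possible, which preserves these equations. By Lemma 1, $S\le Y$ for $Y=U\cdot\kappa$. By (F2) and (F3), $Y\backslash v=X$.

If $v\ne\varepsilon$, clauses 1 and 2 and the maximality of $\kappa$ force $S$ to be sending. So in all cases $\overline S/v$ has the same root as $\overline S$. Also, if $S$ can send $a$, then $Y/a$ is defined, and so is $X/a$ by (F1). There are three cases.

- $X=\mathtt{end}$. Then $S$ is not sending, so $v=\varepsilon$ and $S=\mathtt{end}$.
- $X$ is sending. Then $S$ is sending, and its labels are among those of $X$. So $\overline X$ accepts every label at the root of $\overline S/v$.
- $X$ is receiving. By (6), $\overline S/vb$ is defined for each label $b$ of $X$. If $\overline S/v$ is an external choice, then $S$ sends some $a$ and $X/a$ is defined, so $\overline X$ has no infinite path of outputs.

In each case $\overline X\models\mathit{ok}(\overline S/v)$. The converse implication follows by dualising twice. ∎

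### A.6 Request-driven types

*Proof of Theorem 5.* Since $U$ is request-driven, all leaves of any residual $X/w$ are the same state and lie at the same depth.

(a)$\Rightarrow$(b). The shallow states of $\mathcal P_1(U)$ are the states of $U$. The set $L_{YZ}(w)$ consists of the branches of $Y/w$ if that tree is defined and has leaves $Z$, and is empty otherwise.

Let $Y,Z$ be in one component, and fix $u$ such that $Z/u$ has leaves $Y$. Suppose that $Y/w$ and $Y/w'$ have leaves $Z$ and equal height. Since there is no echo, $Y/wu=Y/w'u$, and hence $Y/w=Y/w'$. So only $O(n)$ sets $L_{YZ}(w)$ arise for $|w|\le n$.

(b)$\Rightarrow$(c) is immediate. Theorem 4 gives (c)$\Rightarrow$(d), with the polynomial bound.

(d)$\Rightarrow$(a). Suppose that $X,w_0,w_1$ is an echo, of height $\ell\ge1$. By symmetry, we may assume that some branch $v_1$ of $X/w_1$ is not a branch of $X/w_0$. Let $v_0$ be a branch of $X/w_0$, and put

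$$\alpha_0=w_0w_1,\quad\alpha_1=w_1w_0,\qquad\beta_0=v_0v_1,\quad\beta_1=v_1v_0 .$$

Both trees $X/\alpha_j$ have all their leaves equal to $X$, at depth $2\ell$. Moreover, $\beta_i$ is a branch of $X/\alpha_j$ iff $i=j$. For a word $\gamma$ of bits, let $\alpha_\gamma$ be the concatenation of the corresponding $\alpha_j$.

Consider a deterministic machine with a finite control and a queue of bits that never becomes empty. At each step it removes the first bit, appends a word and changes control state. Such machines simulate Turing machines by circulating a configuration through the queue, so their halting problem is $\Sigma^0_1$-complete.

Given such a machine, define a type $T$ that first sends $\alpha_\gamma$, where $\gamma$ is the initial queue. In the halting control state it is $\mathtt{end}$. In any other control state it receives an arbitrary word of length $2\ell$, and continues as follows.

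- On $\beta_i$, it performs the machine's step for bit $i$. It sends $\alpha_\delta$, where $\delta$ is the appended word, and moves to the next control state.
- On any other word, it enters a loop that forever sends $\alpha_0$ and then receives an arbitrary word of length $2\ell$.

Consider the paths $\pi$ of $T$ with $X\cdot\pi$ defined. Until the loop is entered, the residual at the start of each step is $X/\alpha_\gamma$, where $\gamma$ is the current queue. This is because the only $\beta_i$ that can be received is the one for the first bit of $\gamma$.

If the machine halts, some such path pairs $\mathtt{end}$ with a residual of positive height, so $T\not\le X$.

If it does not halt, no such path reaches $\mathtt{end}$. Every output of $T$ can be anticipated, and $T$ has no infinite path of outputs. Whenever $T$ starts to receive $2\ell$ labels, at least one $\alpha_j$ is outstanding, so the residual is an external choice throughout, and $T$ accepts all its labels. By Lemma 2, $T\le X$.

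By (1), $C_X[T]\le U$ iff the machine does not halt. So the set of subtypes is $\Pi^0_1$-hard. It belongs to $\Pi^0_1$ by Lemma 2.

Finally, to decide which case applies, run the algorithm of Theorem 2 on $\mathcal P_1(U)$. If it returns counting automata, (d) holds by Theorem 3 and Proposition 2. Otherwise (b) fails. ∎
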